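\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\area}{area}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A discrete Riemann-Roch theorem for zeroes and poles\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
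\maketitle

\begin{abstract}
\noindent
We extend the Riemann-Roch theorem of the linear theory of discrete Riemann surfaces to divisors with arbitrary multiplicities. The theorems of Bobenko and Skopenkov and of Bobenko and G\"unther are restricted to admissible divisors, whose coefficients are bounded. Since a finite quad-decomposition cannot carry all multiplicities, we admit punctures at which the quadrilaterals accumulate. We show that zeroes and poles at a puncture have an order that depends on the discrete complex structure only, and we prove the Riemann-Roch formula for all orders. Both real and complex weights are treated, and no bounds on vertex degrees or side ratios are needed. Consequences include a discrete Weierstrass gap theorem and a sharp Liouville theorem for quad-graphs with orthogonal diagonals. On fine decompositions with real weights, compact or punctured, the dimensions for nonspecial divisors are exactly twice the classical ones.
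\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

The linear theory of discrete holomorphic functions began on the square lattice with Isaacs \cite{Is41}, Ferrand \cite{Fe44}, and Duffin \cite{Du56}. It was developed on rhombic lattices by Duffin \cite{Du68}, Mercat \cite{Me01}, Kenyon \cite{Ke02}, and Chelkak and Smirnov \cite{ChSm11}. On these lattices, discrete analogues of the powers $z^n$ can be constructed explicitly \cite{Du56,Me02}. For general quad-graphs with orthogonal diagonals, Skopenkov \cite{Sk13} proved convergence for the Dirichlet problem, and Gurel-Gurevich, Jerison, and Nachmias \cite{GJN20} removed all regularity assumptions. Further convergence results in this generality can be found in \cite{BiPe24,CLR23}.

Discrete Riemann surfaces were introduced by Mercat \cite{Me01}. Bobenko and Skopenkov \cite{BoSk16} proved a Riemann-Roch theorem for triangulated surfaces. Bobenko and G\"unther \cite{BoG17} extended it to compact quad-decompositions with complex weights, adding double values of functions and double poles of differentials. Their formula
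\begin{equation}\label{eq:RR}
l(-D)=\deg D-2g+2+i(D)
\end{equation}
holds for \textit{admissible} divisors, which have coefficients in $\{-1,0\}$ at vertices and in $\{-2,0,1\}$ at faces. Both papers point out that higher orders are missing. In particular, \cite{BoG17} leaves open how to define poles of higher order for functions and multiple zeroes for differentials. Later work has concentrated on period matrices \cite{BoBu18,DuGu26,Gu23}, and we know of no extension of \eqref{eq:RR} to higher orders. Riemann-Roch theorems for different discretizations are due to Baker and Norine \cite{BaNo07} and Egorov \cite{Eg17}.

There is a simple obstruction. On a compact discrete Riemann surface, $l(-D)$ is at most the number of vertices. Thus, \eqref{eq:RR} forces $\deg D$ to be at most the number of faces, whatever definition of a multiple pole is used. All multiplicities can be present only if quadrilaterals accumulate at the point in question.

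The purpose of this paper is to prove \eqref{eq:RR} for all multiplicities at such points, which we call \textit{punctures}. For real weights, we only ask that in a conformal coordinate the quadrilaterals are small compared to their distance from the puncture. Orders are defined by growth rates. Theorem~\ref{th:orders} shows that these rates are integers and that each integer contributes two dimensions. The discrete Riemann-Roch Theorem~\ref{th:RR} then gives
\[
l(-D)=2\Big(\sum_p n_p+1-g\Big)+i(D)\qquad\text{for all } D=\sum_p n_p\,p,\quad n_p\in\mZ .
\]
It allows in addition any finite system of poles and linear conditions on faces and vertices, admissible or not. The theorem of \cite{BoG17} is the special case of an admissible divisor on a surface without punctures.

Away from the punctures, the complex weights $\rho_Q$ are arbitrary. If they stay away from the real axis at a puncture, we need a second coordinate that belongs to the conjugate weights $\bar\rho_Q$. The two coordinates determine a number $\kappa>0$, the possible orders form the set $\mZ\cup\kappa\mZ$, and a pole of order $\alpha$ has degree $\lfloor\alpha\rfloor+\lfloor\alpha/\kappa\rfloor$. Every $\kappa$ occurs. So the formula with integer orders is false for general complex weights, and Theorem~\ref{th:RR} gives the correct one. We do not treat ends that lack such a pair of coordinates.

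Several ideas come from the smooth theory. Describing divisors by spaces of sources and of linear conditions is due to Gromov and Shubin \cite{GrSh94}. Kha and Kuchment \cite{KhKu21} combined this with growth conditions for periodic operators. Jumps of an index at critical weights appear in the work of Lockhart and McOwen \cite{LoMc85}, and our compactness argument follows the pattern of Simon \cite{Si85} and of Avellaneda and Lin \cite{AvLi89}. The length-area argument in Lemma~\ref{lem:poincare} is in the spirit of \cite{GJN20,Sk13}. The difficulty in the present setting is that there is no periodicity, no control of the shapes of the quadrilaterals and, for complex weights, no maximum principle.

Section~\ref{sec:basic} introduces punctures and gives examples. The analytic work is done in Section~\ref{sec:estimates} and leads to the definition of orders in Section~\ref{sec:orders}. The discrete Riemann-Roch theorem and its consequences are proven in Section~\ref{sec:RR}. Finally, Section~\ref{sec:classical} compares the discrete dimensions with the classical ones. There we also model multiple zeroes and poles on compact discrete Riemann surfaces.

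\section{Basic definitions}\label{sec:basic}

We recall the discrete exterior calculus of \cite{BoG17,Me01} in Section~\ref{sec:calculus}, writing it in terms of diagonals. Punctures are defined in Section~\ref{sec:punctures} and illustrated in Section~\ref{sec:examples}.

\subsection{Discrete Riemann surfaces and discrete differentials}\label{sec:calculus}

\begin{definition}
A \textit{discrete Riemann surface} consists of a connected oriented surface $\Sigma$ without boundary, a locally finite decomposition $\Lambda$ of $\Sigma$ into embedded quadrilaterals, and a \textit{weight} $\rho_Q\in\mC$ with $\re\rho_Q>0$ for each face $Q$. The vertices are colored black and white such that every edge joins different colors.
\end{definition}

The black and the white diagonals, drawn inside the faces, form dual cellular decompositions $\Gamma$ and $\Gamma^*$. We label the vertices of each face by $b_-,w_-,b_+,w_+$ in counterclockwise order, $b_\pm$ being black. Let $\eps$ be $1$ on black and $-1$ on white vertices. The functions $c+c'\eps$ are called \textit{biconstant}.

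A \textit{discrete differential} $\omega$ assigns to each face two numbers $\omega^B,\omega^W$, its integrals along $b_-b_+$ and $w_-w_+$. These are the differentials of type $\Diamond$ in \cite{BoG17}. For a function $f$ on the vertices, we set
\[
df^B:=f(b_+)-f(b_-),\qquad f_B:=\tfrac12\big(f(b_+)+f(b_-)\big),
\]
and we define $df^W$ and $f_W$ in the same way. The \textit{mean} of $f$ on a face is $mf:=(f_B+f_W)/2$. The product rule reads $d(fG)^B=f_B\,dG^B+G_B\,df^B$, and similarly for $W$. The wedge product is
\[
\iint_Q\omega\wedge\sigma:=\tfrac12\big(\omega^B\sigma^W-\omega^W\sigma^B\big),
\]
and $\iint$ without subscript denotes the sum over all faces.

A differential is \textit{closed} at a vertex if its integral along the cycle of diagonals around that vertex vanishes. This holds at all vertices of a set if and only if $\iint\omega\wedge d\varphi=0$ for all $\varphi$ with finite support in that set. Since $df$ is closed,
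\begin{equation}\label{eq:parts}
\sum_Q dG^B\,df^W=0\qquad\text{if $f$ or $G$ has finite support.}
\end{equation}

\begin{definition}
$\omega$ is of \textit{type} $(1,0)$ if $\omega^W=i\rho_Q\omega^B$ and of \textit{type} $(0,1)$ if $\omega^W=-i\bar\rho_Q\omega^B$ on every face. We write $\omega=\omega'+\omega''$ for the decomposition into these types, and $\partial f:=(df)'$, $\db f:=(df)''$. A function is \textit{discrete holomorphic} if $\db f=0$. A differential is \textit{discrete holomorphic} if it is closed and of type $(1,0)$.
\end{definition}

We put $|\omega|_Q^2:=\re\rho_Q\,\big(|\omega'^B|^2+|\omega''^B|^2\big)$ and $\|\omega\|^2:=\sum_Q|\omega|_Q^2$. The wedge product of two differentials of the same type vanishes. On each face, the wedge product identifies the space of differentials isometrically with its dual, and
\begin{equation}\label{eq:energy}
i\iint_Q\omega\wedge\bar\omega=|\omega'|_Q^2-|\omega''|_Q^2 .
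\end{equation}
In particular, $\|\partial f\|=\|\db f\|$ if $f$ has finite support.

The following symmetry, which is well known for real weights, explains why dimensions are doubled. Define
\[
Jf:=\eps\bar f,\qquad J\omega:=\big(\overline{\omega^B},-\overline{\omega^W}\big).
\]
Then $dJf=Jdf$, and $\iint_Q J\omega\wedge J\sigma$ is the complex conjugate of $-\iint_Q\omega\wedge\sigma$. Moreover, $J$ carries types and norms for the weights $\rho_Q$ to the same types and norms for the weights $\bar\rho_Q$.

\subsection{Punctures}\label{sec:punctures}

Let $\cC:=\mC/2\pi i\mZ$, and let $\zeta=t+i\theta$ be an orientation-preserving homeomorphism from an open subset of $\Sigma$ to an open subset of $\mC$ or $\cC$. We regard functions of $\zeta$ as functions on the vertices, and we compute $d\zeta$ from a continuous lift on each face. Set
\[
\zeta_Q:=\zeta(b_-),\qquad t_Q:=\re\zeta_Q,\qquad a_Q:=\tfrac12\re\rho_Q\,|d\zeta^B|^2 .
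\]

\begin{definition}
A face $Q$ is \textit{$h$-fine} for $\zeta$ if $\zeta(Q)$ has diameter at most $h$, its boundary has area zero, $d\zeta^B\ne0$, and
\[
|d\zeta^W-i\rho_Q\,d\zeta^B|\le h\,|\rho_Q\,d\zeta^B|,\qquad|\area\zeta(Q)-a_Q|\le h\,a_Q .
\]
\end{definition}

A rectilinear quadrilateral of diameter at most $h$ whose diagonals have ratio $i\rho_Q$ is $h$-fine, however thin it is, and it need not be convex. Fineness survives holomorphic changes of the coordinate whose derivative is almost constant on the convex hull of the face.

\begin{definition}
Let $\Sigma=\bar\Sigma\setminus P$, where $\bar\Sigma$ is compact of genus $g$ and $P$ is finite, possibly empty. A \textit{chart at} $p\in P$ is an orientation-preserving homeomorphism $\zeta$ from a punctured disk around $p$ onto $\{t>0\}\subset\cC$, with $t\to\infty$ at $p$, such that for each $h>0$ all faces sufficiently close to $p$ are $h$-fine.

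We call $p$ a \textit{puncture} if there are a chart $\zeta$ for the weights $\rho_Q$, a chart $\zeta^*=t^*+i\theta^*$ for the weights $\bar\rho_Q$, and constants $K\ge1$ and $\kappa=\kappa_p>0$ such that near $p$
\begin{equation}\label{eq:K}
|\rho_Q|\le K\re\rho_Q,\qquad K^{-1}\le a_Q^*/a_Q\le K,\qquad|t^*-\kappa t|\le K .
\end{equation}
Here, $a_Q^*$ is formed with $\zeta^*$. The discrete Riemann surface is of \textit{finite type} if all points of $P$ are punctures.
\end{definition}

\begin{remark}
One should think of $e^{-\zeta}$ as a local coordinate centered at $p$. If the weights are real near $p$, or if only $\arg\rho_Q\to0$, then a single chart suffices: we can take $\zeta^*=\zeta$ and $\kappa=1$.
\end{remark}

For functions, we define $|f|_Q^2:=a_Q\sum_{v\sim Q}|f(v)|^2$, summing over the four vertices of $Q$. For functions and differentials, $\|\cdot\|_U^2$ is the sum of $|\cdot|_Q^2$ over the faces with $\zeta_Q\in U$. An interval $I$ also denotes the \textit{band} $\{t\in I\}\subset\cC$, and $\|\cdot\|_j:=\|\cdot\|_{[j,j+1)}$ for $j\in\mZ$.

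Let $Q$ be $h$-fine with $|\rho_Q|\le K\re\rho_Q$ and $h$ small in terms of $K$. Writing $\asymp$ for equality up to factors that depend on $K$, we get from the definitions
\begin{gather}
|\omega|_Q^2\asymp|\rho_Q||\omega^B|^2+|\rho_Q|^{-1}|\omega^W|^2,\qquad a_Q\asymp|\rho_Q||d\zeta^B|^2\asymp|\rho_Q|^{-1}|d\zeta^W|^2,\label{eq:norms}\\
|(d\zeta)''|_Q=O(h\sqrt{a_Q}),\qquad\iint_Q dt\wedge d\theta=a_Q(1+O(h)).\label{eq:area}
\end{gather}
In particular, $|\omega^B||d\zeta^W|+|\omega^W||d\zeta^B|\le C\sqrt{a_Q}\,|\omega|_Q$. For a smooth function $\varphi$ of $\zeta$, Taylor's formula along the diagonals and the product rule give
\begin{equation}\label{eq:taylor}
\begin{gathered}
|d\varphi-\varphi_\zeta(\zeta_Q)d\zeta-\varphi_{\bar\zeta}(\zeta_Q)d\bar\zeta|_Q\le C_\varphi h\sqrt{a_Q},\\
|d(\varphi f)-\varphi(\zeta_Q)df|_Q\le C_\varphi\big(h|df|_Q+|f|_Q\big).
\end{gathered}
\end{equation}

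\subsection{Examples}\label{sec:examples}

A \textit{planar quad-graph} is a bipartite decomposition of $\mC$ into rectilinear quadrilaterals, with $i\rho_Q$ being the ratio of the diagonals.

\begin{example}
Take a planar quad-graph with orthogonal diagonals such that
\begin{equation}\label{eq:mesh}
\operatorname{diam}Q/\operatorname{dist}(0,Q)\to0\qquad\text{as }Q\to\infty .
\end{equation}
Then $\infty$ is a puncture with $\zeta=\zeta^*=\log z$. Now pull this quad-graph back by a meromorphic function $z$ on a compact Riemann surface whose finite branch values are vertices. We obtain a discrete Riemann surface of finite type. A pole of $z$ of order $k$ becomes a puncture with the chart $(\log z)/k$.
\end{example}

\begin{example}
Take a planar quad-graph of parallelograms whose side lengths and angles are bounded away from zero and whose side lengths are bounded above. Its weights are complex in general. As in \cite{BoG16}, we invert the edges, replacing each edge vector $e$ by $1/\bar e$. The angles do not change, so the new parallelograms form a planar quad-graph, and its weights are $\bar\rho_Q$. The piecewise affine map $z\mapsto z^*$ between the two is bi-Lipschitz. Hence, $\log z$ and $\log z^*$ make $\infty$ a puncture with $\kappa=1$.
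\end{example}

\begin{example}
Let $\Lambda$ be the square lattice $(1+i)\mZ[i]$, whose diagonals are parallel to the axes. Fix $\gamma>0$, and let $k:=(\gamma-1)/(\gamma+1)$ and $\mu(z):=kz/\bar z$. Evaluating $\mu$ at the center of $Q$, set $\rho_Q:=(1-\mu)/(1+\mu)$ if the black diagonal is horizontal, and take the reciprocal otherwise. The maps
\[
\zeta=\gamma\log|z|+i\arg z,\qquad\zeta^*=\log z+\tfrac12\log\big(1+k\bar z^2/z^2\big)
\]
are diffeomorphisms $\mC\setminus\{0\}\to\cC$ with $\zeta_{\bar z}=\mu\zeta_z$ and $\zeta^*_{\bar z}=\bar\mu\zeta^*_z$. By Taylor's formula, the face at $z$ is $O(1/|z|)$-fine for $\zeta$ with the weight $\rho_Q$ and for $\zeta^*$ with the weight $\bar\rho_Q$. Thus, $\infty$ is a puncture with $\kappa=1/\gamma$.
\end{example}

\section{Estimates on fine quad-decompositions}\label{sec:estimates}

The aim of this section is the weighted estimate of Proposition~\ref{prop:weighted}. All faces considered satisfy $|\rho_Q|\le K\re\rho_Q$, and $h$ is small in terms of $K$. Constants $C$ may depend on $K$, $\kappa$, and the sets, exponents, and cutoff functions at hand, but not on the quad-decomposition. We fix a smooth nondecreasing function $\chi$ on $\mR$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

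\subsection{Discrete Poincar\'e and Caccioppoli inequalities}

\begin{lemma}\label{lem:poincare}
Let $10h\le r\le1/2$, and suppose that the disk $D_{4r}$ of radius $4r$ around $x$ is covered by $h$-fine faces. Then for any function $f$, there is a biconstant $c$ such that
\[
\|f-c\|_{D_r}\le Cr\|df\|_{D_{4r}} .
\]
\end{lemma}

\begin{proof}
We treat the black vertices; the white ones are handled in the same way. Let $x=0$ and $E:=\|df\|_{D_{4r}}$. For $2r<s<3r$, let $N_s$ be the set of faces having exactly one white vertex in $D_s$. By \eqref{eq:norms} and the Cauchy-Schwarz inequality,
\[
\int_{2r}^{3r}\sum_{Q\in N_s}|df^B|\,ds\le\sum_{\zeta_Q\in D_{4r}}|df^B||d\zeta^W|\le CrE .
\]
Fix $s$ such that $M:=\sum_{Q\in N_s}|df^B|\le CE$. The black diagonals of the faces in $N_s$ form the boundary of the union of those cells of $\Gamma$ whose white vertex lies in $D_s$. This cycle stays within distance $h$ of $\partial D_s$ and winds once around $0$. So it contains a simple closed path $\ell$ that surrounds $D_{2r-h}$. If $c$ is the value of $f$ at a vertex of $\ell$, then $|f-c|\le M$ on $\ell$.

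Let $G:=\max(|f-c|-M,0)$ at black vertices inside $\ell$, and $G:=0$ elsewhere. No edge of $\Gamma$ crosses $\ell$, so $|dG^B|\le|df^B|$. Applying \eqref{eq:parts} to the pairs $(G^2t,\theta)$ and $(G^2\theta,t)$ and subtracting, we get
\[
2\sum_Q(G^2)_B\iint_Q dt\wedge d\theta=\sum_Q d(G^2)^B\big(\theta_B\,dt^W-t_B\,d\theta^W\big).
\]
Put $X:=\sum_Q a_Q(G^2)_B$. By \eqref{eq:area}, the left hand side is at least $X$. Since $|d(G^2)^B|\le2(G^2)_B^{1/2}|df^B|$, the right hand side is at most $CrX^{1/2}E$. Hence, $X\le Cr^2E^2$. The claim follows because $|f-c|\le G+M$ inside $\ell$, and the $a_Q$ in $D_r$ sum up to at most $Cr^2$.
\end{proof}

\begin{corollary}\label{cor:rellich}
Let $U$ be a bounded connected open set covered by $h$-fine faces, and let $U'$ be relatively compact in $U$.
\begin{enumerate}
\item If $h$ is small enough, then for any $f$ there is a biconstant $c$ with $\|f-c\|_{U'}\le C\|df\|_U$. If $f$ is supported in $U'$, then $\|f\|_U\le C\|df\|_U$.
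\item Consider a sequence of decompositions with $h\to0$ and functions $f_n$ such that $\|f_n\|_U+\|df_n\|_U$ is bounded. Then the step functions with values $(f_n)_B$ and $(f_n)_W$ on $\zeta(Q)$ have subsequences that converge in $L^2(U')$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Cover $U'$ by a connected finite family of overlapping disks. The biconstants of two overlapping disks differ by at most $C\|df\|_U$. For the second claim, enlarge $U'$ such that it contains a disk on which $f=0$. This gives $|c|\le C\|df\|_U$.

(ii) Fix a grid of small mesh $r$. By Lemma~\ref{lem:poincare}, the step functions are eventually within $Cr$ of a bounded subset of the finite-dimensional space of functions that are constant on each grid square. So the sequence is totally bounded.
\end{proof}

\begin{lemma}\label{lem:caccioppoli}
If the band $[j-2,j+3]$ is covered by $h$-fine faces on which $\db f=0$, then $\|df\|_j\le C\|f\|_{[j-2,j+3]}$.
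\end{lemma}

\begin{proof}
Let $\varphi$ be a real cutoff function of $t$ that is supported in $(j-1,j+2)$ and equals one near $[j,j+1]$. We expand $0=i\iint df\wedge d(\varphi^2\bar f)$ by the product rule. On each face, the terms containing $d\bar f$ add up to $\frac12|df^B|^2\big(\rho_Q(\varphi^2)_B+\bar\rho_Q(\varphi^2)_W\big)$, whose real part is $m(\varphi^2)|df|_Q^2$. The other terms are bounded by $C\,m(\varphi^2)^{1/2}|df|_Q|f|_Q$. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\subsection{Limits of discrete differentials}

Let $G$ be a function with finite support in a disk of $h$-fine faces, and let $\lambda,\mu$ be real-linear functions of $\zeta$. Then
\begin{equation}\label{eq:symmetric}
\Big|\sum_Q G_B\big(d\mu^B d\lambda^W+d\lambda^B d\mu^W\big)\Big|\le Ch\|dG\| .
\end{equation}
Indeed, by \eqref{eq:parts} the sum equals $-\sum_Q dG^B(\mu_B\,d\lambda^W+\lambda_B\,d\mu^W)$. Replacing $\mu_B,\lambda_B$ by $\mu_W,\lambda_W$ changes it by at most $Ch\|dG\|$ and turns it into $-\sum_Q dG^B d(\lambda\mu)^W=0$. The same estimate holds with $G_W$ in place of $G_B$.

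\begin{lemma}\label{lem:mean}
Let $U,U'$ be as in Corollary~\ref{cor:rellich}, and consider a sequence of decompositions with $h\to0$. Suppose that $\|df_n\|_U$ is bounded and that
\[
\sum_Q\psi(\zeta_Q)\iint_Q df_n\wedge d\lambda\to0\qquad\text{for all }\psi\in C_c^\infty(U)\text{ and }\lambda\in\{t,\theta\}.
\]
Then there are constants $c_n$ such that $\sum_{\zeta_Q\in U'}a_Q|mf_n-c_n|^2\to0$.
\end{lemma}

\begin{proof}
We may assume that $U'$ is open and connected. After subtracting biconstants, the norms of $f=f_n$ are bounded on a neighborhood of the closure of $U'$. Let $\psi$ be supported in a small disk in $U'$. By \eqref{eq:parts} applied to $\psi f$ and $\lambda$, and by \eqref{eq:taylor},
\[
\sum_Q\psi(\zeta_Q)\,df^B d\lambda^W=-\sum_{\mu\in\{t,\theta\}}\sum_Q\Big(f\frac{\partial\psi}{\partial\mu}\Big)_B d\mu^B d\lambda^W+o(1).
\]
By \eqref{eq:symmetric}, we may replace $d\mu^B d\lambda^W$ by its antisymmetric part $\iint_Q d\mu\wedge d\lambda$. So the right hand side is $-\sum_Q f_B\iint_Q d\psi\wedge d\lambda+o(1)$. In the same way, $\sum_Q\psi(\zeta_Q)\,df^W d\lambda^B=\sum_Q f_W\iint_Q d\psi\wedge d\lambda+o(1)$. Subtracting, we get
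\[
\sum_Q\psi(\zeta_Q)\iint_Q df\wedge d\lambda=-\sum_Q mf\iint_Q d\psi\wedge d\lambda+o(1).
\]
Thus, every $L^2$-limit of the step functions $mf_n$ has vanishing distributional gradient. Since each subsequence has such a limit by Corollary~\ref{cor:rellich}, the claim follows.
\end{proof}

We measure how far a differential $\eta$ is from being closed by
\[
r_j(\eta):=\sup\Big\{\Big|\iint\eta\wedge d\varphi\Big|\;:\;\varphi\text{ is supported in the band }[j-1,j+2],\ \|d\varphi\|\le1\Big\}.
\]
If $\eta$ is of type $(1,0)$, its \textit{coefficients} are the step functions $u$ and $u^*$ that equal $\eta^B/d\zeta^B$ on $\zeta(Q)$ and $(J\eta)^B/d\zeta^{*B}$ on $\zeta^*(Q)$, respectively. The next lemma says that these two functions capture all of the energy.

\begin{lemma}\label{lem:compact}
Consider a sequence of discrete Riemann surfaces with maps $\zeta,\zeta^*$ to $\cC$ that either coincide or are translates of a pair of charts at a puncture. Assume \eqref{eq:K} with fixed $K,\kappa$. Let $t_0\ge-\infty$, and suppose that for any $h>0$, any compact band in $\{t>t_0\}$ is eventually covered by faces that are $h$-fine for both maps.

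Let $\eta_n$ be of type $(1,0)$ such that $\|\eta_n\|_j$ is bounded and $r_j(\eta_n)\to0$ for each $j>t_0+1$. Then along a subsequence, the coefficients converge weakly in $L^2_{\mathrm{loc}}$ to holomorphic functions $u$ on $\{t>t_0+L\}$ and $u^*$ on $\{t^*>\kappa(t_0+L)\}$. If $u=0$ and $u^*=0$, then $\|\eta_n\|_j\to0$ along this subsequence for all $j>t_0+2L$. Here, $L$ depends on $K$ and $\kappa$ only.
\end{lemma}

\begin{proof}
By a partition of unity and Corollary~\ref{cor:rellich}, the functional $\varphi\mapsto\iint\eta_n\wedge d\varphi$ on functions supported in a fixed compact band has norm $o(1)$ with respect to $\|d\varphi\|$. The coefficients are locally bounded in $L^2$, so we may assume that they converge weakly. For a smooth test function $\varphi$, \eqref{eq:area} and \eqref{eq:taylor} give
\[
0=\lim\iint\eta_n\wedge d\varphi=-2i\int u\,\varphi_{\bar\zeta}\,dt\,d\theta .
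\]
So $u$ is holomorphic by Weyl's lemma. By \eqref{eq:K}, the same applies to $J\eta_n$ and $\zeta^*$.

Now let $u=0$ and $u^*=0$, and fix a long band $I$. Below, $I$ is shortened finitely many times by amounts that depend on $K$ and $\kappa$ only. By duality, there are differentials $\sigma_n$ with $\|\sigma_n\|\to0$ such that $\omega_n:=\eta_n-\sigma_n$ is closed at all vertices in $I$.

The differential $\omega_n$ has a black and a white period around the cylinder. Let $\varphi$ be any function on the vertices that equals $0$ near the lower end of $I$ and $1$ near the upper end. Then $\iint d\varphi\wedge\omega_n$ and $\iint d(\eps\varphi)\wedge\omega_n$ are half the sum and half the difference of the two periods. This is clear if $\varphi$ takes only the values $0$ and $1$, and the general case follows because $\omega_n$ is closed. Choosing for $\varphi$ a smooth function of $t$, we see from $u=0$ that the sum tends to zero. Choosing a smooth function of $t^*$ and applying $J$, we see from $u^*=0$ that the difference tends to zero.

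We remove both periods by subtracting small multiples of the closed differentials $(d\theta^B,0)$ and $(0,d\theta^W)$, whose norms on $I$ are bounded. Integration yields functions $f_n$ with $\|df_n-\eta_n\|_I\to0$.

Lemma~\ref{lem:mean} applies to $f_n$ and $\zeta$ since $u=0$. It applies to $Jf_n$ and $\zeta^*$ since $u^*=0$. The mean of $Jf_n$ is the complex conjugate of $((f_n)_B-(f_n)_W)/2$, and $a_Q^*\asymp a_Q$. So after subtracting biconstants, both $(f_n)_B$ and $(f_n)_W$ tend to zero in $L^2$. By \eqref{eq:norms}, $a_Q(|df_n^B|^2+|df_n^W|^2)\le Ch^2|df_n|_Q^2$, and hence $\|f_n\|_I\to0$. Finally, for a cutoff function $\varphi\ge0$ supported in $I$, \eqref{eq:energy} and \eqref{eq:taylor} give
\[
o(1)=i\iint\eta_n\wedge d(\varphi\bar f_n)=\sum_Q\varphi(\zeta_Q)|\eta_n|_Q^2+o(1).\qedhere
\]
\end{proof}

\subsection{A weighted estimate at a puncture}

Let $\zeta,\zeta^*$ be charts at a puncture, and set $\mZ_\kappa:=\mZ\cup\kappa\mZ$. For real numbers $\alpha\le\beta$ outside $\mZ_\kappa$ and an integer $T$, put
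\[
\Psi(j):=\max\big(\alpha(j-T),\beta(j-T)\big),
\]
and consider the following complex-linear conditions on a differential $\eta$:
\begin{equation}\label{eq:conditions}
\begin{aligned}
\sum_Q e^{-k(\zeta_Q-T)}\iint_Q\eta\wedge d\chi(t-T)&=0&&\text{for }k\in\mZ\text{ with }\alpha<k<\beta,\\
\sum_Q e^{-k(\zeta^*_Q-\kappa T)}\iint_Q J\eta\wedge d\chi(t^*-\kappa T)&=0&&\text{for }k\in\mZ\text{ with }\alpha<\kappa k<\beta .
\end{aligned}
\end{equation}
Their number is $\delta(\beta)-\delta(\alpha)$, where $\delta(\alpha):=\lfloor\alpha\rfloor+\lfloor\alpha/\kappa\rfloor$.

\begin{proposition}\label{prop:weighted}
There is a number $N$, depending only on $K,\kappa,\alpha,\beta$, with the following property. Let $T_0>N$ be an integer such that on $\{t\ge T_0-N\}$, \eqref{eq:K} holds and all faces are $1/N$-fine for both charts. Let $\eta$ be of type $(1,0)$, supported on faces with $t_Q\ge T_0$, and such that $\|\eta\|_j=O(e^{\beta j})$ and \eqref{eq:conditions} holds. Then
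\[
\sup_j e^{-\Psi(j)}\|\eta\|_j\le N\sup_j e^{-\Psi(j)}r_j(\eta).
\]
\end{proposition}

\begin{proof}
Suppose that there is a counterexample $\eta_n$ for each $N=n$. The left hand side is finite, so we can choose $j_n\ge T_0$ at which at least half of it is attained. We subtract $j_n$ from $\zeta$ and $\kappa j_n$ from $\zeta^*$, and we normalize such that $\|\eta_n\|_0=1$. If $\Psi_n$ is the translated weight with $\Psi_n(0)=0$, then
\[
\|\eta_n\|_j\le2e^{\Psi_n(j)},\qquad r_j(\eta_n)\le\tfrac2n e^{\Psi_n(j)} .
\]
Along a subsequence, the translated corner $T$ is constant or tends to $\pm\infty$. So $\Psi_n$ converges to a function $\Psi_\infty$ of the same form or to a linear function of slope $\alpha$ or $\beta$.

Lemma~\ref{lem:compact} with $t_0=-\infty$ yields holomorphic functions $u=\sum c_ke^{k\zeta}$ and $u^*=\sum c_k^*e^{k\zeta^*}$ on $\cC$. Their $L^2$-norms on unit bands are bounded by $Ce^{\Psi_\infty(t)}$ and $Ce^{\Psi_\infty(t^*/\kappa)}$, respectively. If $\Psi_\infty$ is linear, all Fourier coefficients vanish, because its slope is not in $\mZ_\kappa$. Otherwise, only the $c_k$ with $\alpha<k<\beta$ and the $c_k^*$ with $\alpha<\kappa k<\beta$ can be nonzero. But the left hand sides of \eqref{eq:conditions} converge to nonzero multiples of exactly these numbers.

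In both cases, $u=0$ and $u^*=0$. So $\|\eta_n\|_0\to0$ by Lemma~\ref{lem:compact}, a contradiction.
\end{proof}

At a given puncture, the assumption on $T_0$ holds for all large $T_0$. The constants in the next corollary do not depend on $T_0$ and $T$.

\begin{corollary}\label{cor:weighted}
Let $\alpha\le\beta$ lie outside $\mZ_\kappa$, and let $T_0$ be large.
\begin{enumerate}
\item Let $\eta$ be discrete holomorphic on $\{t\ge T_0\}$ with $\|\eta\|_j=O(e^{\beta j})$. Suppose that $\alpha=\beta$, or that \eqref{eq:conditions} holds for some $T$ that is large compared to $T_0$. Then
\[
\|\eta\|_j\le Ce^{\Psi(j)-\Psi(T_0)}\|\eta\|_{[T_0,T_0+4]}\qquad\text{for }j\ge T_0 .
\]
\item Let $\sigma$ be of type $(0,1)$ and supported on faces with $t_Q\ge T_0$, and suppose that $S:=\sum_j e^{-\alpha j}\|\sigma\|_j$ is finite. Then there is a function $f$ such that $\db f=\sigma$ on all faces with $t_Q\ge T_0$ and
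\[
\sum_j e^{-\alpha j}\big(\|f\|_j+\|df\|_j\big)\le CS .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Replace $\eta$ by zero on the faces with $t_Q<T_0$. Then $r_j(\eta)=0$ unless $T_0-2\le j\le T_0+1$, and in that range $r_j(\eta)\le\|\eta\|_{[T_0,T_0+4]}$. Now apply Proposition~\ref{prop:weighted}.

(ii) Let $\eta$ be of type $(1,0)$ with finite support in $\{t_Q\ge T_0\}$. Proposition~\ref{prop:weighted} with both exponents equal to $-\alpha$ gives
\[
\Big|\iint\eta\wedge\sigma\Big|\le S\sup_j e^{\alpha j}\|\eta\|_j\le NS\sup_j e^{\alpha j}r_j(\eta).
\]
For $j\ge T_0-2$, let $X_j$ be the finite-dimensional space of functions supported in $[j-1,j+2]$, with the norm $\|d\varphi\|$. Then $r_j(\eta)$ is the norm of $\eta$ as a functional on $X_j$. The dual of a weighted $c_0$-sum of the spaces $X_j^*$ is a weighted $\ell^1$-sum of the $X_j$. So by the Hahn-Banach theorem, there are $\varphi_j\in X_j$ with
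\[
\sum_j e^{-\alpha j}\|d\varphi_j\|\le NS,\qquad\iint\eta\wedge\sigma=\sum_j\iint\eta\wedge d\varphi_j\quad\text{for all such }\eta .
\]
The locally finite sum $f:=\sum_j\varphi_j$ solves the equation, and the estimate follows from Corollary~\ref{cor:rellich}~(i).
\end{proof}

\section{Zeroes and poles of higher order}\label{sec:orders}

Throughout this section, $p$ is a puncture. We determine the possible growth rates at $p$ in Section~\ref{sec:exponents} and show in Section~\ref{sec:independence} that they do not depend on the charts.

\subsection{Exponents}\label{sec:exponents}

\begin{definition}
The \textit{exponent} at $p$ of a function or a differential is
\[
e_p(\cdot):=\limsup_{j\to\infty}\frac1j\log\|\cdot\|_j .
\]
A discrete holomorphic function near $p$ has a \textit{pole of order} $n>0$ if its exponent is $n$, and a \textit{zero of order} $n$ if it is $-n$. A discrete holomorphic differential near $p$ has a \textit{pole of order} $n$ if its exponent is $n-1$, and a \textit{zero of order} $n$ if it is $-n-1$.
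\end{definition}

These are the exponents of $x^{\mp n}$ and $x^{\mp n}dx$ for the local coordinate $x=e^{-\zeta}$.

\begin{remark}
For real weights, the exponent of a discrete holomorphic function $f$ is its pointwise growth rate. Indeed, $f$ is then harmonic on $\Gamma$ and on $\Gamma^*$ for the conductances $\rho_Q$ and $1/\rho_Q$. By the maximum principle, the bound $|f-c|\le M$ in the proof of Lemma~\ref{lem:poincare} extends to the inside of $\ell$. Together with Lemma~\ref{lem:caccioppoli}, this bounds $\max|f|$ on a unit band by the norm of $f$ on a slightly larger band. The converse bound is trivial.
\end{remark}

\begin{lemma}\label{lem:hardy}
Let $\alpha\ne0$, let $T$ be large, and let $\|df\|_j\le Me^{\alpha(j-T)}$ for $j\ge T$. Then there is a biconstant $c$ such that $\|f-c\|_j\le CMe^{\alpha(j-T)}$ for $j>T$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:rellich}, there are biconstants $c_j$ with $\|f-c_j\|_{[j,j+2]}\le CMe^{\alpha(j-T)}$. The same bound then holds for $|c_{j+1}-c_j|$. Take $c:=c_{T+1}$ if $\alpha>0$ and $c:=\lim c_j$ if $\alpha<0$.
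\end{proof}

Let $E(\alpha)$ be the space of germs at $p$ of discrete holomorphic functions with $\|f\|_j=O(e^{\alpha j})$. By Lemma~\ref{lem:caccioppoli}, such germs also satisfy $\|df\|_j=O(e^{\alpha j})$.

\begin{theorem}\label{th:orders}
If $\alpha<\beta$ lie outside $\mZ_\kappa$, then
\[
\dim E(\beta)/E(\alpha)=\delta(\beta)-\delta(\alpha).
\]
The exponent of any discrete holomorphic function or differential near $p$ lies in $\mZ_\kappa\cup\{\pm\infty\}$. In particular, for $\kappa=1$ all finite orders are integers, and each integer contributes exactly two dimensions.
\end{theorem}

\begin{proof}
We may assume that $(\alpha,\beta)$ contains at most one point $\lambda$ of $\mZ_\kappa$. Let $\nu:=\delta(\beta)-\delta(\alpha)\in\{0,1,2\}$. Note that $\Psi(j)-\Psi(T_0)=\alpha(j-T_0)$ for $T_0\le j\le T$. So if a discrete holomorphic differential with $\|\eta\|_j=O(e^{\beta j})$ satisfies \eqref{eq:conditions} for all large $T$, then Corollary~\ref{cor:weighted}~(i) with $T\to\infty$ gives $\|\eta\|_j=O(e^{\alpha j})$. For $\nu=0$ there are no conditions. This proves the statement on exponents of differentials. The one on functions follows from the dimension formula for $\nu=0$.

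First, let $\lambda=0$, so $\nu=2$. For $f\in E(\beta)$, the differential $df$ satisfies both conditions \eqref{eq:conditions} because it is exact. So $\|df\|_j=O(e^{\alpha j})$. By Lemma~\ref{lem:hardy}, $E(\beta)$ is the direct sum of $E(\alpha)$ and the biconstants.

In the remaining cases, $\alpha$ and $\beta$ have the same sign. To show that the dimension is at most $\nu$, let $W\subseteq E(\beta)$ be a subspace of dimension $\nu+1$ with some norm. For each large $T$, there is a unit vector $f_T\in W$ such that $df_T$ satisfies \eqref{eq:conditions}. Corollary~\ref{cor:weighted}~(i) gives $\|df_T\|_j\le C'e^{\alpha j}$ for $T_0\le j\le T$, with $C'$ independent of $T$. A limit point $f\ne0$ of the $f_T$ satisfies this for all $j\ge T_0$. By Lemma~\ref{lem:hardy}, $f\in E(\alpha)$; note that for $\beta<0$ the biconstant in that lemma vanishes since $f$ decays. So every such $W$ meets $E(\alpha)$ nontrivially.

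It remains to find $\nu$ independent classes if $\lambda\ne0$. For large $T$, consider
\[
F:=c_1e^{\lambda(\zeta-T)}+c_2\,Je^{(\lambda/\kappa)(\zeta^*-\kappa T)},\qquad|c_1|^2+|c_2|^2=1,
\]
where $c_1=0$ if $\lambda\notin\mZ$ and $c_2=0$ if $\lambda\notin\kappa\mZ$. Both exponentials have modulus comparable to $e^{\lambda(t-T)}$. They are almost constant on each face, apart from the sign $\eps$ in the second one. So the parallelogram law and \eqref{eq:taylor} give, for $j\ge T$,
\[
C^{-1}e^{\lambda(j-T)}\le\|F\|_j,\qquad\|F\|_j+\|dF\|_j\le Ce^{\lambda(j-T)},\qquad\|\db F\|_j\le h_Te^{\lambda(j-T)},
\]
where $h_T\to0$ as $T\to\infty$. By Corollary~\ref{cor:weighted}~(ii) with the exponent $\beta$ and $T_0=T$, there is a function $G$, linear in $(c_1,c_2)$, such that $\db G=\db F$ for $t_Q\ge T$ and
\[
\|G\|_j+\|dG\|_j\le Ch_Te^{\beta(j-T)} .
\]
Thus, $f:=F-G\in E(\beta)$.

Suppose that $f\in E(\alpha)$. Corollary~\ref{cor:weighted}~(i), with both exponents equal to $\alpha$ and $T_0=T$, gives $\|df\|_j\le Ce^{\alpha(j-T)}$. The biconstant of Lemma~\ref{lem:hardy} is bounded by $C$ if $\alpha>0$ and vanishes if $\alpha<0$. Hence, $\|f\|_j\le Ce^{\alpha(j-T)}$ for $j>T$. For $j=T+L$, this means
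\[
C^{-1}e^{\lambda L}-Ch_Te^{\beta L}\le Ce^{\alpha L} .
\]
This is false if first $L$ and then $T$ are chosen large, uniformly in $(c_1,c_2)$. So we have found $\nu$ independent classes.
\end{proof}

\subsection{Independence of the charts}\label{sec:independence}

\begin{proposition}\label{prop:independence}
If $\zeta$ and $\xi$ are charts at $p$ for the same weights, then $\re\xi/\re\zeta\to1$ at $p$. The number $\kappa_p$ and the exponents of differentials and of discrete holomorphic functions depend on the discrete complex structure only.
\end{proposition}

\begin{proof}
Let $t=\re\zeta$ and $s=\re\xi$. We first show that for points $x,y$ near $p$,
\begin{equation}\label{eq:monotone}
t(x)\le t(y)-3\quad\text{implies}\quad s(x)\le s(y)+C .
\end{equation}
Suppose that $L:=s(x)-s(y)-2>0$, and let $\varphi:=\chi(t-t(x)-1)$, so $\|d\varphi\|\le C$. Join $x$ to a fixed point within $\{t\le t(x)\}$, and join $y$ to $p$ within $\{t\ge t(y)\}$. For $s(y)+1<s'<s(x)-1$, consider the faces whose white vertices are separated by the circle $s=s'$. As in Lemma~\ref{lem:poincare}, their black diagonals contain a closed path around the cylinder. It meets both curves, so $\sum|d\varphi^B|\ge1$ along it. Integration over $s'$ gives $L\le C\sqrt{L+1}\,\|d\varphi\|$, and \eqref{eq:monotone} follows.

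Now let $\varphi$ be the function of $s$ that rises linearly from $0$ at a fixed level to $1$ at $s(y)-C$. By \eqref{eq:monotone}, $\varphi=1$ on $\{t\ge t(y)+3\}$. As $y\to p$, we have $\|d\varphi\|^2=(2\pi+o(1))/s(y)$, and the squared norm of $d\theta$ on the support of $d\varphi$ is at most $(2\pi+o(1))\,t(y)$. Since $\iint d\varphi\wedge d\theta=2\pi$, the Cauchy-Schwarz inequality gives $s(y)\le(1+o(1))\,t(y)$. By symmetry, $s/t\to1$.

The same applies to the charts for $\bar\rho_Q$, so $\kappa_p$ is well-defined. The numbers $|\omega|_Q$ involve no chart, so $e_p(\omega)$ is well-defined as well.

Let $f$ be discrete holomorphic. By Lemmas~\ref{lem:caccioppoli} and~\ref{lem:hardy}, $e_p(f)=e_p(df)$ unless $e_p(df)<0$ and the limiting biconstant $c$ of $f$ is nonzero, in which case $e_p(f)=0$. Finally, $c=0$ if and only if $\iint d(\varphi f)\wedge\sigma=0$ for all closed differentials $\sigma$ near $p$ with $e_p(\sigma)\le0$, where $\varphi$ is a cutoff function equal to one near $p$. Indeed, the decaying part $f-c$ does not contribute, and $(d\theta^B,0)$ and $(0,d\theta^W)$ detect $c$. This criterion does not depend on the chart.
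\end{proof}

\section{Divisors and the discrete Riemann-Roch Theorem}\label{sec:RR}

In this section, we consider a discrete Riemann surface of finite type and genus $g$ with set of punctures $P$. We prove the main theorem in Section~\ref{sec:proof} and discuss consequences in Section~\ref{sec:consequences}.

\subsection{Divisors of arbitrary order}\label{sec:proof}

Let $\cY$ be the space of finitely supported differentials of type $(0,1)$. A linear functional on functions is \textit{finitely supported} if it involves the values at finitely many vertices only.

\begin{definition}
A \textit{divisor} $D$ consists of a real number $\alpha_p$ for each $p\in P$, a finite-dimensional subspace $A\subseteq\cY$, and a finite-dimensional space $Z$ of finitely supported functionals. If $A=0$ and $Z=0$, we write $D=\sum_p\alpha_p\,p$. The \textit{degree} is
\[
\deg D:=\sum_{p\in P}\big(\lfloor\alpha_p\rfloor+\lfloor\alpha_p/\kappa_p\rfloor\big)+\dim A-\dim Z .
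\]
The space $L(-D)$ consists of all functions $f$ such that
\[
\db f\in A,\qquad\phi(f)=0\ \text{ for all }\phi\in Z,\qquad e_p(f)\le\alpha_p\ \text{ for all }p .
\]
For $\eta$ of type $(1,0)$, let $\phi_\eta(\varphi):=\iint\eta\wedge d\varphi$ for finitely supported $\varphi$. The space $H(D)$ consists of all $\eta$ of type $(1,0)$ such that
\[
\phi_\eta\in Z,\qquad\iint\eta\wedge\sigma=0\ \text{ for all }\sigma\in A,\qquad e_p(\eta)<-\alpha_p\ \text{ for all }p .
\]
The dimensions of these spaces are denoted by $l(-D)$ and $i(D)$.
\end{definition}

If $\kappa_p=1$ and $\alpha_p=n$ is a positive integer, then $f$ may have a pole of order at most $n$ at $p$, and $\eta$ has to vanish there to order at least $n$. For negative $n$, the roles are exchanged.

\begin{remark}
An admissible divisor of \cite{BoG17} is obtained as follows. A face with coefficient $1$ contributes to $A$ the differentials of type $(0,1)$ supported on it. A vertex $v$ with coefficient $-1$ contributes $f\mapsto f(v)$ to $Z$, and a face $Q$ with coefficient $-2$ contributes $f\mapsto(\partial f)^B(Q)$. Then $L(-D)$ is the space considered there. The map $\omega\mapsto\omega'$ sends the space of differentials considered there onto our $H(D)$, and its kernel is the space of linear relations among the listed functionals. The number of these relations is also the difference of the two degrees, so the two formulas agree.
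\end{remark}

We can now state the \textit{discrete Riemann-Roch theorem}.

\begin{theorem}\label{th:RR}
For every divisor $D$ on a discrete Riemann surface of finite type and genus $g$, the numbers $l(-D)$ and $i(D)$ are finite, and
\[
l(-D)=\deg D-2g+2+i(D).
\]
\end{theorem}

For the proof, let $\cF_\alpha$ be the space of all functions $f$ with $\db f\in\cY$ and $e_p(f)\le\alpha_p$ for all $p$. The wedge product identifies the algebraic dual of $\cY$ with the space of all differentials of type $(1,0)$, without any growth restriction. Let $\chi_T$ be the function that equals $1-\chi(t-T)$ near each puncture and $1$ elsewhere.

\begin{lemma}\label{lem:duality}
Let $\eta$ be of type $(1,0)$ and closed at all but finitely many vertices, so that $\phi_\eta$ is finitely supported. Then $\iint\eta\wedge\db f=\phi_\eta(f)$ holds for all $f\in\cF_\alpha$ if and only if $e_p(\eta)<-\alpha_p$ for all $p$.
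\end{lemma}

\begin{proof}
Suppose that $e_p(\eta)<-\alpha_p$ for all $p$, and let $f\in\cF_\alpha$. For large $T$, we have $\phi_\eta(f)=\iint\eta\wedge d(\chi_Tf)$. This differs from $\iint\eta\wedge\db f$ by at most $C\|\eta\|(\|f\|+\|df\|)$, the norms being taken over the bands $[T-1,T+2]$. By Lemma~\ref{lem:caccioppoli}, this error tends to zero.

Conversely, fix $p$, and choose $\beta>\alpha_p$ such that $(\alpha_p,\beta]$ does not meet $\mZ_{\kappa_p}$. By Theorem~\ref{th:orders}, the elements of $E(\beta)$ have exponent at most $\alpha_p$. Fix $T_0$ so large that $\eta$ is closed on $\{t\ge T_0\}$. For $j\ge T_0+4$, let $\sigma$ equal $\bar\eta$ on the faces with $j\le t_Q<j+1$ and zero elsewhere, and let $f$ be given by Corollary~\ref{cor:weighted}~(ii) with the exponent $\beta$.

The function $\tilde f:=\chi(t-T_0-1)f$, extended by zero, lies in $\cF_\alpha$, and $\phi_\eta(\tilde f)=0$. Moreover, $\db\tilde f-\sigma$ is supported in $[T_0,T_0+3]$ and has norm at most $C'e^{-\beta j}\|\eta\|_j$, with $C'$ independent of $j$. So $\iint\eta\wedge\db\tilde f=0$ implies
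\[
\|\eta\|_j^2\le C'e^{-\beta j}\|\eta\|_j\,\|\eta\|_{[T_0,T_0+3]} .
\]
Hence, $e_p(\eta)\le-\beta<-\alpha_p$.
\end{proof}

\begin{lemma}\label{lem:zero}
The map $\db:\cF_0\to\cY$ has a kernel of dimension $2$ and a cokernel of dimension $2g$. Furthermore, $i(0)=2g$.
\end{lemma}

\begin{proof}
Let $f$ be in the kernel. By the case $\lambda=0$ in the proof of Theorem~\ref{th:orders}, $df$ has negative exponents. Letting $T\to\infty$ in $\iint df\wedge d(\chi_T\bar f)=0$ gives $\|df\|=0$ by \eqref{eq:energy}. So $f$ is biconstant.

By Lemma~\ref{lem:duality}, the dual of the cokernel $\mathcal N$ is $H(0)$. Let $\cK$ be the space of finitely supported closed differentials, and let $\cK_0$ be the subspace of exact ones. An element of $\cK$ is a pair of finitely supported cocycles on $\Gamma$ and $\Gamma^*$. Therefore, $\cK/\cK_0$ consists of two copies of the image of $H^1_c(\Sigma,\mC)$ in $H^1(\Sigma,\mC)$. This image is $H^1(\bar\Sigma,\mC)$, so $\dim\cK/\cK_0=4g$. A primitive of an element of $\cK_0$ is biconstant near each puncture. Hence, $\sigma\mapsto\sigma''$ induces a map $\Phi:\cK/\cK_0\to\mathcal N$.

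The map $\Phi$ is surjective. Otherwise, some nonzero $\eta\in H(0)$ satisfies $\iint\eta\wedge\sigma=0$ for all $\sigma\in\cK$. Each closed path on $\Gamma$ or $\Gamma^*$ defines an element of $\cK$ supported on the diagonals that cross it, so all periods of $\eta$ vanish. Thus, $\eta=df$, and $f\in\cF_0$ by Lemma~\ref{lem:hardy}. By the first paragraph, $\eta=0$, a contradiction.

The kernel of $\Phi$ is isomorphic to $H(0)$. Indeed, if $\sigma''=\db f$ with $f\in\cF_0$, then $\sigma-df\in H(0)$. This differential depends on the class of $\sigma$ only, and it vanishes only if $\sigma\in\cK_0$. Conversely, the black and white periods of $\eta\in H(0)$ around a puncture vanish, since they are bounded by $C\|\eta\|_{[T-1,T+2]}$ for all large $T$. So $\eta$ has a primitive near each puncture. By Lemma~\ref{lem:hardy}, cutting off these primitives gives $f\in\cF_0$ with $\eta-df\in\cK$, and the class of $\eta-df$ is mapped to $\eta$.

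It follows that $\mathcal N$ is finite-dimensional and $4g=\dim\mathcal N+\dim H(0)=2\dim\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:RR}]
Let $\alpha_p\le\alpha_p'$ for all $p$. Any germ at a puncture can be cut off to a global function $f$ with $\db f\in\cY$. So by Theorem~\ref{th:orders},
\[
\dim\cF_{\alpha'}/\cF_\alpha=\sum_p\big(\delta_p(\alpha'_p)-\delta_p(\alpha_p)\big),\qquad\text{where }\delta_p(\alpha):=\lfloor\alpha\rfloor+\lfloor\alpha/\kappa_p\rfloor .
\]
We compare both $\cF_\alpha$ and $\cF_0$ with $\cF_{\max(\alpha,0)}$. By Lemma~\ref{lem:zero}, the map $\db:\cF_\alpha\to\cY$ has finite-dimensional kernel and cokernel, and its index is $2-2g+\sum_p\delta_p(\alpha_p)$.

Now consider
\[
\mathcal T:\cF_\alpha\oplus A\to\cY\oplus Z^*,\qquad\mathcal T(f,\sigma):=\big(\db f-\sigma,\ \phi\mapsto\phi(f)\big).
\]
It differs from $(f,\sigma)\mapsto(\db f,0)$ by a map of finite rank, so its index is $\deg D-2g+2$. Its kernel is isomorphic to $L(-D)$. The dual of its cokernel consists of the pairs of a differential $\eta$ of type $(1,0)$ and a functional $\phi\in Z$ such that
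\[
\iint\eta\wedge(\db f-\sigma)=\phi(f)\qquad\text{for all }f\in\cF_\alpha\text{ and }\sigma\in A .
\]
Finitely supported functions $f$ show that $\phi=\phi_\eta$. By Lemma~\ref{lem:duality}, the condition then says exactly that $\eta\in H(D)$. So the index equals $l(-D)-i(D)$.
\end{proof}

\subsection{Consequences}\label{sec:consequences}

We start with the case of integer orders, which includes a \textit{discrete Weierstrass gap theorem}.

\begin{corollary}\label{cor:integer}
Suppose that $\kappa_p=1$ for all $p\in P$. Then for all $D=\sum_p n_p\,p$ with $n_p\in\mZ$,
\[
l(-D)=2\Big(\sum_p n_p+1-g\Big)+i(D).
\]
For each $p\in P$, we have $l(-np)-l(-(n-1)p)=2$ for all but at most $2g$ integers $n\ge1$.
\end{corollary}

\begin{proof}
The formula is Theorem~\ref{th:RR}. The sequence $i(np)$ is nonincreasing and starts at $i(0)=2g$, which gives the second claim.
\end{proof}

For $g=0$, we obtain a \textit{discrete Liouville theorem} of every order.

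\begin{corollary}\label{cor:liouville}
Consider a planar quad-graph with orthogonal diagonals that satisfies \eqref{eq:mesh}, and let $\alpha>0$ be not an integer. Then the discrete holomorphic functions of growth $O(|z|^\alpha)$ form a space of dimension $2\lfloor\alpha\rfloor+2$. The harmonic functions on $\Gamma$ of the same growth, for the conductances $\rho_Q$, form a space of dimension $2\lfloor\alpha\rfloor+1$.
\end{corollary}

\begin{proof}
Since $i(\alpha\cdot\infty)\le i(0)=0$, the first claim follows from Theorem~\ref{th:RR} and the remark on pointwise growth. A harmonic function on $\Gamma$ extends to a discrete holomorphic function $f$, uniquely up to a constant on the white vertices. Testing with the black part of $\varphi^2\bar f$ in the proof of Lemma~\ref{lem:caccioppoli} bounds $df$ by the black values of $f$ alone. So $e_\infty(f)\le\alpha$ by Lemma~\ref{lem:hardy}, and the dimension drops by exactly one.
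\end{proof}

\begin{example}
In the last example of Section~\ref{sec:examples}, Theorem~\ref{th:RR} gives
\[
l(-\alpha\cdot\infty)=\lfloor\alpha\rfloor+\lfloor\gamma\alpha\rfloor+2\qquad\text{for }\alpha\ge0 .
\]
For $\gamma=2$, the entire functions with a pole of order at most $n$ form a space of dimension $3n+2$. For irrational $\gamma$, there is an entire function with a pole of the irrational order $1/\gamma$. By Proposition~\ref{prop:independence}, no other choice of charts changes this. So the assumption $\kappa_p=1$ in Corollary~\ref{cor:integer} cannot be dropped.
\end{example}

\begin{remark}
The smallness of the faces cannot be dropped either. On a half-infinite cylinder tiled by congruent squares with sides parallel to its axis, each of the finitely many Fourier modes satisfies a nontrivial recurrence of first order. So the germs of discrete holomorphic functions form a space of finite dimension.
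\end{remark}

\section{Comparison with the classical theorem}\label{sec:classical}

Let $R$ be a compact Riemann surface of genus $g$, and let $D=\sum_q n_q\,q$ be a classical divisor. We write $l_R(-D)$ and $i_R(D)$ for the dimensions of the spaces of meromorphic functions with $(f)\ge-D$ and of meromorphic differentials with $(\omega)\ge D$. The classical Riemann-Roch theorem states that $l_R(-D)=\deg D+1-g+i_R(D)$. In this section, all weights are real.

\begin{definition}
Let $P,O\subset R$ be disjoint finite sets, where $O$ does not meet the support of $D$. A sequence of discrete Riemann surfaces $\Lambda_n$ on $R\setminus P$ is \textit{refining} if the maximal diameter of the faces tends to zero and the following holds.
\begin{enumerate}
\item For any holomorphic coordinate, any compact subset of its domain that avoids $P\cup O$, and any $h>0$, the faces meeting this subset are $h$-fine for large $n$.
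\item Each $p\in P$ is the center of a holomorphic coordinate $x$ such that $\zeta=-\log x$ is a chart at $p$ for all $\Lambda_n$. For any $h>0$, all faces meeting $\{t\ge1\}$ are $h$-fine for large $n$.
\end{enumerate}
\end{definition}

\begin{example}
Rectilinear decompositions of a polyhedral surface with orthogonal diagonals and mesh tending to zero are refining, with $P=\emptyset$ and $O$ the set of cone points.

For any $R$ and any nonempty $P$, we can also pull back finer and finer square lattices by a meromorphic function whose set of poles is $P$. Let $O$ be the set of its other ramification points, and let the branch values avoid the edges. In the polygon around a point of $O$, we insert a white vertex, join it to all black corners, and choose any positive weights.
\end{example}

We define divisors $D_n$ on $\Lambda_n$. At a puncture $p$, we take $\alpha_p:=n_p$. At a point $q\notin P$ with $n_q\ne0$, we fix a holomorphic coordinate $x$ centered at $q$ and a smooth radial function $\psi\ge0$, $\psi\not\equiv0$, supported in a small disk. These disks are disjoint and avoid $O$ and the charts at the punctures. For $0\le k<|n_q|$, we do the following.
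\begin{itemize}
\item If $n_q>0$, we add $\sigma_k:=(\psi\bar x^k d\bar x)''$ and $J\sigma_k$ to $A$.
\item If $n_q<0$, we add $\phi_k(f):=\sum_Q a_Q\,\psi\bar x^k\,mf$ and $f\mapsto\overline{\phi_k(Jf)}$ to $Z$.
\end{itemize}
Here, $\psi\bar x^k$ is evaluated at $x_Q$. This models zeroes and poles of order $|n_q|$ also on compact discrete Riemann surfaces. In contrast to the orders at a puncture, these models depend on the choice of $x$ and $\psi$.

\begin{theorem}\label{th:classical}
For a refining sequence and all large $n$, we have $\deg D_n=2\deg D$ and
\[
l(-D_n)\le2\,l_R(-D),\qquad i(D_n)\le2\,i_R(D).
\]
Both are equalities if $i_R(D)=0$ or $l_R(-D)=0$, in particular if $\deg D>2g-2$.
\end{theorem}

\begin{proof}
Since $\psi$ is radial, $\int\psi\bar x^kx^l$ is nonzero exactly for $k=l$. We pair the generators of $A$ with $(x^ldx)'$ and $J(x^ldx)'$. The mixed entries are of the form $\sum_Q\psi x^{k+l}dx^Bdx^W+o(1)$, up to sign and conjugation, so they tend to zero by \eqref{eq:symmetric}. Similarly, we evaluate the generators of $Z$ on cutoffs of $x^l$ and $Jx^l$. Here, the mixed entries tend to zero because $m(\eps\varphi)=O(h)$ for smooth $\varphi$. Both matrices thus converge to invertible diagonal matrices, and $\deg D_n=2\deg D$ for large $n$.

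By Theorem~\ref{th:RR} and its classical counterpart, $l(-D_n)-2l_R(-D)=i(D_n)-2i_R(D)$. So all claims follow once we show that $i(D_n)\le2i_R(D)$.

As the weights are real, $J$ is an antilinear involution of $H(D_n)$. Its fixed space has real dimension $i(D_n)$. Suppose that this is at least $M$ for infinitely many $n$. By Theorem~\ref{th:orders} and Corollary~\ref{cor:weighted}~(i), there is a compact set $R_0\subseteq R\setminus P$, independent of $n$, such that at each puncture
\[
\|\eta\|_j\le Ce^{-(n_p+1/2)j}\|\eta\|_{R_0}\qquad\text{for all }\eta\in H(D_n).
\]
Choose $M$ fixed elements of $H(D_n)$ that are orthonormal over $\mR$ for $\|\cdot\|_{R_0}$. The coordinates of their functionals $\phi_\eta\in Z$ are bounded, as the test functions above show. We pass to a subsequence along which these coordinates converge and the coefficients converge weakly. Then each real linear combination $\eta_n$ of the chosen elements has a weak limit $u\,dx$.

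As in Lemma~\ref{lem:compact}, $u\,dx$ is holomorphic outside $P$, $O$, and the disks with $n_q<0$. It extends to $O$ because it is square integrable there. At $p\in P$, it has order at least $n_p$ by the estimate above. If $n_q>0$, then $\int u\psi\bar x^k=0$ for $k<n_q$, so $u$ vanishes to order at least $n_q$ at $q$. If $n_q<0$, then
\[
2i\,u_{\bar x}=\psi\sum_{k<|n_q|}c_k\bar x^k,
\]
where $c_k$ is the limit of the coordinate of $\phi_k$. Outside the disk, the Cauchy transform of $\psi\bar x^k$ is a nonzero multiple of $x^{-k-1}$. So $u\,dx$ continues from the outside with a pole of order at most $|n_q|$ at $q$. We obtain a real-linear map from $\mR^M$ to the meromorphic differentials with $(\omega)\ge D$. It remains to show that this map is injective.

Suppose that a unit vector is mapped to zero. Then all $c_k$ vanish, and so does $u$. Since $J\eta_n=\eta_n$, all coordinates of $\phi_{\eta_n}$ tend to zero, and both coefficients of $\eta_n$ tend weakly to zero. Take a point of $R_0$ and a small disk around it with a centered coordinate $x$. On functions supported in this disk, $\phi_{\eta_n}$ has norm $o(1)$; it vanishes if the point lies in $O$. Lemma~\ref{lem:compact} with $\zeta=\zeta^*=-\log x$ shows that $\eta_n\to0$ in norm on an annulus around the point.

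As in the proof of that lemma, $\eta_n=df_n+o(1)$ on a smaller disk containing this annulus. By Corollary~\ref{cor:rellich}, we may assume that $f_n\to0$ on a smaller annulus. Let the cutoff function $\varphi$ drop from $1$ to $0$ within it. Then $\|\db(\varphi f_n)\|\to0$, so $\|d(\varphi f_n)\|\to0$ by \eqref{eq:energy}. Hence, $\eta_n\to0$ in norm near every point of $R_0$. This contradicts $\|\eta_n\|_{R_0}=1$, and therefore $M\le2i_R(D)$.
\end{proof}

\end{document}
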